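# Quantized Topological Response of Interacting Gases in Arbitrary Traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this letter, we prove that the quantized response of a trapped 1D Fermi gas to a half-line optical pulse survives interactions. The atoms may repel through an inverse-square force of any strength and spin structure, and may also have contact and finite-range forces of either sign. The trap may be anharmonic on the scale of the cloud and may have several wells. For many atoms at low temperature, the response is $\nu\,\mathcal I(t)$. Here $\mathcal I(t)$ is a winding number of the classical Fermi curve, and the unit $\nu$ depends only on the inverse-square coupling and the number $n$ of spin components. Short-range forces leave $\nu=n$, while exchange interactions give fractions such as $1/3$ and $2/5$. We prove the formula for finite pulses, and for the Kubo coefficient after an infinitesimal random deformation of the trap. The proofs start from the many-body Hamiltonian and assume neither integrability nor bosonization.

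***Introduction.—*** A topological transport coefficient is an integer times a fixed unit, and the integer does not change when the system is deformed. The Hall conductance is the standard example, and interactions can turn its unit into a fraction [1]. Gapless systems have such coefficients too. Kane showed that the Landauer conductance belongs to a family of responses that measure the Euler characteristic of the Fermi sea [2], and Yang and Zhai adapted this idea to trapped atoms [3]. Zhang then identified the underlying 1D effect [4]. If a phase is imprinted on half of an asymptotically harmonic trap, the population of a half line responds at time $t$ with the coefficient $\operatorname{sgn}(\sin t)$, which is unaffected by local deformations.

These works treat noninteracting particles. So do the recent rigorous analysis of a uniform wire [5] and the study of Berry curvature in traps [6]. Both [3] and [5] raise the effect of interactions as an open problem. Quantization is not guaranteed, since the Kubo conductance of a Luttinger liquid is proportional to the Luttinger parameter [7], which generally varies across a trap. Effective field theory singles out gases in which this parameter is uniform, where sound follows curved light cones [8]. The closest rigorous result that we know concerns weakly interacting, translation-invariant lattice fermions [9].

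In this letter, we establish the quantized response for strongly interacting gases in general traps. The property that protects it is scale invariance, which makes the stress equal to twice the energy density. Energy conservation then closes the equations of motion, and no assumption of local equilibration is needed. We first state the result, evaluate it, and explain its topological meaning. We then prove it and discuss experiments. The supporting estimates are proved in the Supplementary Material (SM).

***The statement.—*** Consider $N$ fermions of unit mass with $n$ spin components and

$$
H_{\rm lab}=\sum_j\Big[-\tfrac12\partial_{y_j}^2+NV\Big(\frac{y_j}{\sqrt N}\Big)+V_{\rm loc}(y_j)\Big]+\sum_{i<j}\Big[\frac{G_{ij}}{y_{ij}^2}+\gamma_{ij}\delta(y_{ij})+w_{ij}(y_{ij})\Big], \tag{1}
$$

where $y_{ij}=y_i-y_j$. The couplings $G,\gamma,w(y)$ are Hermitian matrices on two spins, each pair term is exchange symmetric, and $G\ge0$. The functions $w$ and $V_{\rm loc}$ are $C^2$ with compact support. The trap $V$ is smooth, and $V(x)\ge c|x|^\alpha-C$ for some $c,\alpha>0$. None of these data depends on $N$. We define (1) as a quadratic form on antisymmetric $H^1$ functions with finite trap and inverse-square energy. The choice $V=x^2/2$ gives a locally deformed harmonic trap, as in [4].

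We set $x=y/\sqrt N$, $\hbar=1/N$, $p=-i\hbar\partial_x$ and $H=H_{\rm lab}/N$. The evolution is then $e^{-itH/\hbar}$, and both the cloud size and the Fermi energy are of order one. Define

$$
\begin{gathered}
R[u]=\sum_j u(x_j),\qquad J[v]=\tfrac12\sum_j\{v(x_j),p_j\},\\
K[g]=\tfrac12\sum_j p_jg(x_j)p_j+\hbar^2\sum_{i<j}\frac{g(x_i)+g(x_j)}2\,\frac{G_{ij}}{x_{ij}^2}.
\end{gathered} \tag{2}
$$

Then $H=K[1]+R[V]+W$, where $W$ collects $V_{\rm loc}$, $\gamma$ and $w$. Its ground state energy is $E_0$.

Let $\mathcal E(m)$ be the ground state energy of $K[1]$ for $m$ atoms in a hard-wall box of unit length, with $\hbar=1$. We show in SM 3 that

$$
\lim_{m\to\infty}\frac{\mathcal E(m)}{m^3}=\frac{\pi^2}{6\nu^2},\qquad 0<\nu\le n, \tag{3}
$$

which defines the unit $\nu$. Put $U=\mu-V$, $p_F=\sqrt{2U_+}$ and $\rho_0=\nu p_F/\pi$, where $U_\pm=\max(\pm U,0)$ and $\mu$ is fixed by $\int\rho_0=1$. The *cloud* is the set $\{U\ge0\}$. We assume that $V'\ne0$ wherever $V=\mu$.

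The pulse and measurement profiles $\Theta_p(x)$ and $\Theta_m(x)$ are smooth, with values in $[0,1]$. Each equals $0$ to the left and $1$ to the right of a compact interval, called its *edge*. Let $x_\pm(t;x)$ solve $\ddot x=-V'(x)$ with initial position $x$ and velocity $\pm p_F(x)$, and set

$$
\mathcal I(t)=\int_{\rm cloud}dx\;\Theta_p'(x)\big[\Theta_m(x_+(t;x))-\Theta_m(x_-(t;x))\big]. \tag{4}
$$

The measurement follows the protocol of [4]:

1. Prepare a state with $\langle H\rangle\le E_0+o(N)$. This means that the excitation energy per atom is small compared with the Fermi energy.
2. Apply the pulse $e^{-i\xi R[\Theta_p]}$.
3. Evolve for a time $t$ and measure $R[\Theta_m]$.
4. Subtract the mean obtained without the pulse, and call the difference $\Delta N_m(t,\xi)$.

**Theorem 1 (finite pulses).** *For any such sequence of states and any $t_0$, there are $C<\infty$ and $\epsilon_N\to0$ such that, for $|t|\le t_0$ and $|\xi|\le N$,*

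$$
\big|2\pi\Delta N_m(t,\xi)+\xi\,\nu\,\mathcal I(t)\big|\le C\xi^2/N+\epsilon_NN. \tag{5}
$$

Thus $-2\pi\Delta N_m/\xi\to\nu\mathcal I(t)$ whenever $\epsilon_NN\ll|\xi|\ll N$. The initial state need not be stationary. It may, for instance, be a ground state for different values of $\gamma$, $w$ and $V_{\rm loc}$.

The quantity studied in [4] is the Kubo coefficient, in which $\xi\to0$ is taken first:

$$
\mathcal P_N(t)=2\pi i\,\big\langle\big[e^{itH/\hbar}R[\Theta_m]e^{-itH/\hbar},R[\Theta_p]\big]\big\rangle .
$$

To treat it, we replace $V$ by $V+\lambda\sum_{k\ge0}\tau_kf_k$, with independent $\tau_k$ uniform on $[-1,1]$. The $f_k$ are any smooth functions with $\sum_k\|f_k\|_{C^2}<\infty$ whose linear span $\mathcal F$ is dense in $C^1$ on the cloud. An example is $f_k=2^{-k}\sin^k(x/L)$ with large $L$.

**Theorem 2 (linear response).** *In the Gibbs state of the deformed Hamiltonian, at any temperatures $0<T_N\to0$,*

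$$
\lim_{\lambda\to0}\;\limsup_{N\to\infty}\;\mathbb E\sup_{|t|\le t_0}\big|\mathcal P_N(t)-\nu\,\mathcal I(t)\big|=0. \tag{6}
$$

The absolute value is inside the average, so the statement holds for typical individual traps. Since $T_N$ may be arbitrarily small, it also holds for the uniform mixture of ground states.

***Explicit calculation.—*** We first evaluate the unit. If $G=0$, then (3) gives $\nu=n$. Contact and finite-range interactions of any fixed strength therefore leave the plateaus unchanged.

For $V=x^2/2$, the energy formula (S6) says that the ground state energy of (1) is $N^2/(2\nu)+o(N^2)$. Take $G_{ij}=\ell(\ell+P_{ij})$, where $P_{ij}$ exchanges spins, with $\ell>1$ (or $\ell\ge0$ if $n=1$). For $W=0$, the ground state energy in this trap is known to be that of the ideal $n$-component gas plus $\ell N(N-1)/2$ [10]. Hence

$$
\nu=\frac{n}{1+n\ell}. \tag{7}
$$

For even $\ell$ these are Jain's fractions, whose relation to inverse-square models was noted by Kawakami [11]. The exact solution serves only to evaluate $\nu$. The theorems also cover couplings $G$, traps and short-range forces for which no solution is known.

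Next, take $V=x^2/2$ and put both edges inside $[-d,d]$, with $d^2<2/\nu$. Then $x_\pm=x\cos t\pm\sqrt{2/\nu-x^2}\,\sin t$. Whenever $\sqrt{2/\nu-d^2}\,|\sin t|>2d$, Eq. (4) gives exactly

$$
\nu\,\mathcal I(t)=\nu\operatorname{sgn}(\sin t). \tag{8}
$$

***Topological invariance.—*** Let $\Gamma$ be the Fermi curve $p^2/2+V(x)=\mu$, oriented along the classical flow. Then

$$
\mathcal I(t)=\oint_\Gamma\Theta_m(x(t))\,d\Theta_p(x(0)).
$$

Call $t$ *regular* if no trajectory on $\Gamma$ starts in the edge of $\Theta_p$ and ends at time $t$ in the edge of $\Theta_m$. At a regular time, $\big(\Theta_p(x(0)),\Theta_m(x(t))\big)$ maps $\Gamma$ into the boundary of the unit square, and $\mathcal I$ is the clockwise winding number of this map. It is therefore an integer. It is unchanged by any continuous deformation of $V$, $\mu$, $\Theta_p$ and $\Theta_m$, local or not, that keeps $t$ regular and the turning points simple.

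Suppose that the edge of $\Theta_p$ lies inside the cloud. At a regular time the bracket in (4) is constant on this edge. For any points $a$ and $b$ in the edges of $\Theta_p$ and $\Theta_m$, we get

$$
\mathcal I(t)=\theta\big(x_+(t;a)-b\big)-\theta\big(x_-(t;a)-b\big).
$$

For example, take narrow edges at $a=b$ in any well. Let $t_1\le t_2$ be the times that the Fermi orbit spends on the two sides of $a$. Away from the transitions, and with period $t_1+t_2$,

$$
\mathcal I(t)=\begin{cases}+1,&0<t<t_1,\\ 0,&t_1<t<t_2,\\ -1,&t_2<t<t_1+t_2.\end{cases} \tag{9}
$$

Anharmonicity moves the transitions, and asymmetry opens a plateau at zero.

***Finite pulses.—*** We write $\rho[u]$, $j[v]$ and $e[g]$ for the expectations of (2) divided by $N$. The symbol $o(1)$ refers to $N\to\infty$. It is uniform over states with $\langle H\rangle\le CN$ and over compact families of test functions. The proof of Theorem 1 is a relative energy argument, in the spirit of [12], with three inputs.

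*(i) Conservation laws* (SM 1, 2). For smooth $u'$ and $v$ of compact support,

$$
\partial_t\rho[u]=j[u'],\qquad \partial_tj[v]=2e[v']-\rho[vV']+o(1). \tag{10}
$$

*(ii) A local energy bound* (SM 3). Introduce the pressure $\Pi(U)=\frac{\nu}{3\pi}(2U_+)^{3/2}$ and the local excess grand potential

$$
\Omega[g]=e[g]-\rho[gU]+\int g\,\Pi(U).
$$

Let $X=(\langle H\rangle-E_0)/N$. For bounded continuous $g$,

$$
|\Omega[g]|\le\|g\|_\infty X+o(1),\qquad \rho[U_-]\le X+o(1). \tag{11}
$$

If $X\to0$, then $\rho$ and $e$ converge weakly to $\rho_0$ and $e_0=\nu p_F^3/6\pi$.

*(iii) A sound wave* (SM 4). Let $Dv=2Uv'+U'v$. There are smooth functions $u_\sigma(x)$ and $v_\sigma(x)$, $|\sigma|\le t_0$, with $u'_\sigma$ and $v_\sigma$ supported in a fixed compact set, such that $u_0=\Theta_m$, $v_0=0$ and

$$
\begin{gathered}
\partial_\sigma v=u',\qquad \partial_\sigma u=Dv+r,\qquad |r|\le CU_-,\\
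2\pi\int\rho_0\,v_t\,\Theta_p'=\nu\,\mathcal I(t).
\end{gathered} \tag{12}
$$

Now put $s=\xi/N$. The pulse leaves $\rho$ unchanged and replaces $j[v]$ by $j[v]-s\rho[v\Theta_p']$. The excess energies $X_{\pm s}$ after pulses of opposite sign obey

$$
X_s+X_{-s}=2X_0+s^2\rho[\Theta_p'^2].
$$

Both are nonnegative, so $X_s\le Cs^2+o(1)$. This bound is conserved in time.

Define $F(t')=\rho[u_{t-t'}]+j[v_{t-t'}]$, with the state taken at time $t'$. At $t'=t$ it equals the measured quantity $\rho[\Theta_m]$. By (10) and (12),

$$
\frac{dF}{dt'}=2e[v']-2\rho[Uv']-\rho[r]+o(1)=2\Omega[v']-\rho[r]-2\int v'\,\Pi(U)+o(1).
$$

The integral does not depend on the state, so it cancels between the runs with and without the pulse. By (11), the other terms are $O(s^2)+o(1)$. Integrating from $0$ to $t$ gives

$$
\Delta N_m/N=-s\,\rho[v_t\Theta_p']+O(s^2)+o(1),
$$

where $\rho$ refers to the initial state. Since $\rho\to\rho_0$, the last identity in (12) yields (5). ∎

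***Linear response.—*** Let $E_\alpha$ and $P_\alpha$ be the energies and Gibbs weights of the deformed Hamiltonian. For observables with their means subtracted, we use the Duhamel inner product [13],

$$
(A,B)=\frac1N\sum_{\alpha,\beta}\frac{P_\beta-P_\alpha}{E_\alpha-E_\beta}\,\overline{A_{\alpha\beta}}\,B_{\alpha\beta}.
$$

The quotient is $P_\alpha/T_N$ when the energies coincide. Let $(\mathcal LA)_{\alpha\beta}=i(E_\alpha-E_\beta)A_{\alpha\beta}/\hbar$. This operator is skew-adjoint, and $e^{t\mathcal L}$ is the Heisenberg evolution. We have $\mathcal LR[u]=J[u']$ and, since $N\hbar=1$, also $(A,\mathcal LB)=i\langle[A,B]\rangle$ for Hermitian $A$. It follows that

$$
(J[v],J[u'])=\rho[vu'],\qquad \mathcal P_N(t)=2\pi\big(e^{t\mathcal L}R[\Theta_m],J[\Theta_p']\big). \tag{13}
$$

The first identity is the $f$-sum rule.

Write $\overline{\lim}$ for $\limsup_{\lambda\to0}\limsup_{N\to\infty}\mathbb E$. Let $\kappa=\nu/(\pi p_F)$ on the cloud and $\kappa=0$ elsewhere; this function is integrable. In SM 5 we prove the cubic and compressibility sum rules

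$$
\overline{\lim}\,\|\mathcal LJ[v]\|^2\le\int\kappa\,(Dv)^2,\qquad \overline{\lim}\,\|R[u]\|^2\le\int\kappa\,u^2, \tag{14}
$$

for $v\in C_c^\infty$ and $u\in\mathcal F$. The random deformation is needed only for the second of these.

Such sum rules usually give only bounds on collective frequencies [14]. Here they determine the dynamics. By (13) and the identity $(\rho_0v)'=\kappa Dv$,

$$
(\mathcal LJ[v],R[u])=-\rho[vu']\;\longrightarrow\;\int\kappa\,u\,Dv.
$$

Together with (14), this completes a square:

$$
\overline{\lim}\,\big\|\mathcal LJ[v]-R[u]\big\|^2\le\int\kappa\,(Dv-u)^2. \tag{15}
$$

Take $u_\sigma,v_\sigma$ from (12) and fix $\eta>0$. Choose $\tilde u_\sigma$ in a finite-dimensional subspace of $\mathcal F$, continuously differentiable in $\sigma$, such that $\tilde u'-u'$ and $\partial_\sigma(\tilde u-u)$ are at most $\eta$ in absolute value on the cloud. This is possible by approximating $u_0$ and a piecewise linear interpolation of $\partial_\sigma u$, and then integrating in $\sigma$. For $O_\sigma=R[\tilde u_\sigma]+J[v_\sigma]$,

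$$
e^{t\mathcal L}O_0-O_t=\int_0^td\sigma\;e^{(t-\sigma)\mathcal L}\Big(\mathcal LJ[v_\sigma]-R[\partial_\sigma\tilde u_\sigma]+J[\tilde u_\sigma'-u_\sigma']\Big). \tag{16}
$$

On the cloud, $\partial_\sigma u=Dv$. Hence (13) and (15) show that the norm of the integrand has $\overline{\lim}$ at most $C\eta$, uniformly in $\sigma$.

Pair (16) with $J[\Theta_p']$, whose norm is at most $\|\Theta_p'\|_\infty$. Densities commute at equal times, so $(O_t,J[\Theta_p'])=\rho[v_t\Theta_p']$. For the same reason, (13) gives

$$
\big|\big(e^{t\mathcal L}R[h],J[\Theta_p']\big)\big|\le|t|\,\rho[h'^2]^{1/2}\,\|\Theta_p'\|_\infty. \tag{17}
$$

With $h=\Theta_m-\tilde u_0$, this lets us replace $O_0$ by $R[\Theta_m]$ at a further cost $C\eta$. Therefore

$$
\overline{\lim}\,\sup_{|t|\le t_0}\big|\mathcal P_N(t)-2\pi\rho[v_t\Theta_p']\big|\le C\eta.
$$

Using $\rho\to\rho_0$ and (12), and sending $\eta\to0$, we obtain (6). ∎

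***Practical considerations.—*** A pulse of finite duration convolves the linear response with its normalized time envelope. Since (6) is uniform in $t$, a plateau keeps its exact height as long as all the contributing delays lie on that plateau.

Our edges occupy a fixed, arbitrarily small fraction of the cloud. Edges of fixed width in the variable $y$, including steps, are covered by Theorem 2 if their positions jitter. Suppose that each is shifted independently, with a smooth probability density supported in an arbitrarily small fixed interval of $x$. By bilinearity, the mean response is that of the convolved profiles. Their derivatives converge uniformly as $N\to\infty$, so (17) and (6) apply.

***Discussion.—*** We have extended the quantized response from ideal gases in locally deformed harmonic traps to the interacting gases (1) in general traps. The trap and the edges select an integer, and the scale-invariant part of the interaction selects its unit.

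Scale invariance is also what the formula requires. Consider any gas with velocity-independent interactions for which $\|\mathcal LJ[v]\|$ stays bounded. By (13), $\partial_t^2\mathcal P_N$ is then bounded and $\partial_t\mathcal P_N(0)=2\pi\rho[\Theta_m'\Theta_p']$. Comparing with $\partial_t\mathcal I(0)=2\int p_F\Theta_m'\Theta_p'$, we see that $\mathcal P_N\to\nu\mathcal I$ for all profiles forces $\rho\to\nu p_F/\pi$. This is the density profile of the equation of state $e\propto\rho^3$.

The results have three limits. First, $\gamma$ and $w$ are fixed as $N$ grows, as the trap is in [4], so they become weak on the Fermi scale; only $G$ remains strong. Second, we obtain no convergence rate and do not remove the random deformation from Theorem 2. Third, for the ideal gas Ref. [4] also allows microscopic edges without jitter and occupations that vary on the scale of the Fermi energy. We do not treat those cases with interactions.

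**References**

[1] D. J. Thouless *et al.*, Phys. Rev. Lett. **49**, 405 (1982); J. K. Jain, Phys. Rev. Lett. **63**, 199 (1989).

[2] C. L. Kane, Phys. Rev. Lett. **128**, 076801 (2022).

[3] F. Yang and H. Zhai, Quantum **6**, 857 (2022).

[4] P. Zhang, Phys. Rev. A **107**, L031305 (2023), arXiv:2207.02382.

[5] Y. Hu and J. Shapiro, arXiv:2608.27554.

[6] F. Yang and X. Li, arXiv:2512.00356.

[7] C. L. Kane and M. P. A. Fisher, Phys. Rev. B **46**, 15233 (1992).

[8] J. Dubail, J.-M. Stéphan and P. Calabrese, arXiv:1705.00679.

[9] M. Porta, G. Scola and H. P. Singh, arXiv:2509.08665.

[10] F. Calogero, J. Math. Phys. **12**, 419 (1971); N. Kawakami, arXiv:cond-mat/9309038; A. P. Polychronakos, arXiv:hep-th/9310095.

[11] N. Kawakami, Phys. Rev. Lett. **71**, 275 (1993).

[12] C. M. Dafermos, Arch. Ration. Mech. Anal. **70**, 167 (1979); B. Nachtergaele and H.-T. Yau, Commun. Math. Phys. **243**, 485 (2003).

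[13] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[14] O. Bohigas, A. M. Lane and J. Martorell, Phys. Rep. **51**, 267 (1979); C. Menotti and S. Stringari, Phys. Rev. A **66**, 043610 (2002).

[15] X. Gao, J. Tao, G. Vignale and I. V. Tokatly, arXiv:1001.0616.

[16] J. G. Conlon, E. H. Lieb and H.-T. Yau, Commun. Math. Phys. **116**, 417 (1988); M. Lewin, J. Funct. Anal. **260**, 3535 (2011).

[17] H. Whitney, Duke Math. J. **10**, 159 (1943).

[18] S. Ghirlanda and F. Guerra, J. Phys. A **31**, 9149 (1998).

---

# Supplementary Material

We give here: 1. the bound on the short-range terms; 2. the conservation laws; 3. the local energy bound; 4. the sound wave; 5. the sum rules. Throughout, $K=K[1]$.

## 1. The bound on the short-range terms

For $v\in C_c^\infty$, let $\phi_a$ be the flow of $v$. The unitary $S_a=e^{-iaJ[v]/\hbar}$ moves every atom along this flow. Let $W_a=S_a^\dagger WS_a$, which is $W$ evaluated at the positions $\phi_a(x_j)$. We claim that, as quadratic forms,

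$$
\pm\,\partial_a^kW_a\big|_{a=0}\le CN^{-1/4}(K+N),\qquad k=0,1,2. \tag{S1}
$$

Divide the $y$ axis into unit cells $b$. Let $m_b$ be the number of atoms in a cell and $T_b$ their Neumann kinetic form $\sum(-\partial_y^2)$, so that $\sum_bT_b\le2NK$. The Pauli principle gives

$$
T_b\ge\pi^2\sum_{k<m_b}\lfloor k/n\rfloor^2\ge c\,m_b^3-Cm_b.
$$

Since $m^2\le N^{-1/2}m^3+N^{1/2}m$, it follows that

$$
\sum_bm_b^2\le CN^{1/2}(K+N). \tag{S2}
$$

*Finite-range term.* The flow multiplies $y_{ij}$ by the divided difference $q_a=(\phi_a(x_i)-\phi_a(x_j))/x_{ij}$, which is bounded together with its $a$-derivatives. The $w$ term and its first two derivatives are therefore bounded by $CN^{-1}\sum_bm_b^2$.

*Contact term.* The flow multiplies $\delta(y_{ij})$ by $1/\phi_a'(x_i)$, so it suffices to bound $N^{-1}\sum_{i<j}\delta(y_{ij})$. On a unit cell,

$$
|f(z)|^2\le\beta\|f'\|^2+(1+\beta^{-1})\|f\|^2\qquad(\beta>0).
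$$

The rank-one perturbation $-\beta\partial_y^2-\delta_z$ thus has one negative eigenvalue per spin component, and it is at least $-(1+\beta^{-1})$. Fix one atom at $z$ and apply the Pauli principle to the others in its cell. Summing over the fixed atom, with $\beta=\varepsilon/m_b$, gives

$$
\sum_{i\ne j\in b}\delta(y_{ij})\le\varepsilon T_b+n\big(m_b+m_b^2/\varepsilon\big).
$$

Now use (S2) with $\varepsilon=N^{-1/4}$.

*One-body term.* The $V_{\rm loc}$ term and its first two derivatives are bounded by $CM$, where $M$ counts the atoms in the support of $V_{\rm loc}$. We have $M\le N^{3/4}+CN^{-3/4}\sum_bm_b^2$, and (S2) applies again.

This proves (S1). For large $N$, the form $H$ is consequently closed and bounded below, with discrete spectrum. Also, $\langle H\rangle\le CN$ implies $e[1]\le C'$.

## 2. The derivation of Eq. (10)

Deforming the state by a flow is a standard way to obtain the stress and its first variation [15]. In our case, a change of variables gives

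$$
S_a^\dagger HS_a=K[\phi_a'^{-2}]+R[V\circ\phi_a]+W_a+B_a, \tag{S3}
$$

where $B_a$ and its $a$-derivatives are bounded uniformly in $N$. Indeed, the kinetic energy contributes to $B_a$ a one-body potential of size $\hbar^2$ per atom. The interaction contributes

$$
\hbar^2\sum_{i<j}\frac{G_{ij}}{x_{ij}^2}\Big[q_a^{-2}-\tfrac12\phi_a'(x_i)^{-2}-\tfrac12\phi_a'(x_j)^{-2}\Big].
$$

The bracket is smooth, symmetric and zero on the diagonal. It is therefore $O(x_{ij}^2)$, as are its $a$-derivatives, and the sum is $O(\hbar^2N^2)=O(1)$.

Let $E(a)=\langle S_a^\dagger HS_a\rangle$. Expanding $\phi_a=x+av+\frac12a^2vv'+\dots$ and using (S1), we find

$$
\begin{aligned}
E'(0)/N&=-2e[v']+\rho[vV']+o(1),\\
E''(0)/N&=e\big[6v'^2-2(vv')'\big]+\rho\big[v^2V''+vv'V'\big]+o(1).
\end{aligned} \tag{S4}
$$

It remains to check that $\partial_t\langle J[v]\rangle=-E'(0)$ despite the singular interactions. Let $h$ and $h_a$ be the forms of $H$ and $S_a^\dagger HS_a$. By (S3) they have the same domain, and $h_a$ is twice continuously differentiable in $a$ in form norm. For $\psi$ in the domain of $H$,

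$$
(h_a-h)(\psi,S_{-a}\psi)=\langle(S_a-1)\psi,H\psi\rangle-\langle H\psi,(S_{-a}-1)\psi\rangle.
$$

Divide by $a$ and let $a\to0$. The left side tends to $E'(0)$ and the right side to $-\partial_t\langle J[v]\rangle$. The time-integrated identity extends by density to all states of finite energy.

The continuity equation in (10) holds because $R[u]$ commutes with every potential term.

## 3. The derivation of Eqs. (3) and (11)

*Existence of the limit.* Place $k$ boxes of unit length, each holding $m$ atoms, with gaps $\eta\le1$ between them. The interaction between different boxes is at most $Ckm^2/\eta^2$. By scale invariance,

$$
\frac{\mathcal E(km)}{k^2(1+\eta)^2}\le k\big[\mathcal E(m)+Cm^2/\eta^2\big].
$$

Since $G\ge0$, the function $\mathcal E$ is nondecreasing. Letting $k\to\infty$ therefore gives

$$
\limsup_{M\to\infty}\frac{\mathcal E(M)}{M^3}\le(1+\eta)^2\Big[\frac{\mathcal E(m)}{m^3}+\frac{C}{m\eta^2}\Big].
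$$

Take $\liminf_m$ and then $\eta\to0$. The limit $c_G=\lim\mathcal E(m)/m^3$ exists and is finite. Comparison with the ideal gas gives $c_G\ge\pi^2/6n^2$, which proves (3). Note that $\Pi(U)=\sup_{\varrho\ge0}(U\varrho-c_G\varrho^3)$ and $\Pi'(U)=\rho_0$.

*Local lower bound.* Let $Y$ be continuous and nonpositive outside a compact set, and let $g\ge0$ be bounded and continuous. We claim that

$$
e[g]-\rho[gY]+\int g\,\Pi(Y)\ge-o(1). \tag{S5}
$$

Any part of $g$ supported in $\{Y\le0\}$ contributes nonnegatively, so we may assume that $g$ has compact support. We use a sliding localization [16]. Choose an even smooth $\chi$ with $0\le\chi\le1$, supported in $[-l/2,l/2]$, with $l'=\int\chi^2\ge(1-\eta)l$. Put $\chi_z=\chi(\cdot-z)$. For a wavefunction $\Psi$ and a subset $A$ of the atoms, define

$$
\Psi_A=\prod_{j\in A}\chi_z(x_j)\prod_{j\notin A}\sqrt{1-\chi_z(x_j)^2}\;\Psi .
$$

Then $\sum_A\|\Psi_A\|^2=1$. In the variables of $A$, the function $\Psi_A$ is antisymmetric and confined to a box of length $l$. The kinetic and inverse-square energy of these atoms is thus at least $\hbar^2l^{-2}\mathcal E(|A|)\|\Psi_A\|^2$.

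Summed over $A$, this energy is the expectation in $\Psi$ of

$$
\tfrac12\sum_j\chi_z(x_j)p_j^2\chi_z(x_j)+\hbar^2\sum_{i<j}\chi_z(x_i)^2\chi_z(x_j)^2\frac{G_{ij}}{x_{ij}^2}\;\le\;K[\chi_z^2]+C_\chi N\hbar^2 .
$$

Here we used $\chi p^2\chi=p\chi^2p-\hbar^2\chi\chi''$ and $G\ge0$. Also, $\sum_A|A|\,\|\Psi_A\|^2=N\rho[\chi_z^2]$. By (3), $\max_{m\le N}|\mathcal E(m)-c_Gm^3|=o(N^3)$. Consequently,

$$
e[\chi_z^2]-Y(z)\rho[\chi_z^2]\ge\min_{m\le N}\Big[\frac{\mathcal E(m)}{N^3l^2}-\frac{Y(z)m}{N}\Big]-o(1)\ge-l\,\Pi(Y(z))-o(1).
$$

Multiply by $g(z)/l'$ and integrate over $z$. This gives (S5) with $g$ and $gY$ convolved with $\chi^2/l'$, and with the pressure term multiplied by $l/l'$. The convolutions converge uniformly as $l\to0$, and $e$ and $\rho$ are positive measures of bounded mass. Taking $N\to\infty$, then $l\to0$, then $\eta\to0$ proves (S5). Mixed states follow by linearity.

*Ground state energy.* Approximate $\rho_0$ by a normalized step function supported on finitely many separated intervals, and fill each interval with its hard-wall ground state. The interaction between intervals is $O(1)$, and $W$ is $o(N)$ by (S1). Hence

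$$
\limsup_N E_0/N\le\int(c_G\rho_0^3+V\rho_0)=\mu-\int\Pi(U).
$$

The reverse inequality is (S5) with $g=1$ and $Y=U$. Thus

$$
E_0/N\to\mu-\int\Pi(U),\qquad \Omega[1]=X+o(1). \tag{S6}
$$

For $V=x^2/2$ we have $\mu=1/\nu$, and the limit is $1/(2\nu)$.

*Consequences.* Apply (S5) with $Y=U$ to the weights $\|g\|_\infty\pm g$. This gives the first inequality of (11). The choice $g=1$, $Y=U_+$ gives the second.

Finally, take $g=1$ and $Y=U+\varepsilon u$, with $u$ bounded and continuous:

$$
\varepsilon\rho[u]\le X+\int\big[\Pi(U+\varepsilon u)-\Pi(U)\big]+o(1).
$$

If $X\to0$, let $N\to\infty$ and then $\varepsilon\to0^\pm$ to obtain $\rho[u]\to\int\rho_0u$. For compactly supported $g$, the relation $\Omega[g]\to0$ then gives $e[g]\to\int g\,(U\rho_0-\Pi)=\int g\,e_0$. This section uses only the continuity and growth of $V$, so it applies to the deformed traps as well.

## 4. The derivation of Eq. (12)

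Let $Z_\sigma(x,p)$ be the value of $\Theta_m$ at time $\sigma$ on the classical trajectory starting at $(x,p)$. It is smooth and satisfies

$$
\partial_\sigma Z=p\,\partial_xZ-V'\partial_pZ .
$$

By Whitney's theorem, a smooth function that is even in $p$ is a smooth function of $p^2$ and of the remaining variables [17]. Hence $Z_\sigma=A_\sigma(x,p^2)+pB_\sigma(x,p^2)$, with $A$ and $B$ smooth for all real arguments. Set $\hat u_\sigma=A_\sigma(x,2U)$ and $\hat v_\sigma=B_\sigma(x,2U)$.

On $\Gamma$ we have $Z=\hat u+p\hat v$, and the classical flow is tangent to $\Gamma$. Separating the parts even and odd in $p$ gives, on the cloud,

$$
\partial_\sigma\hat v=\hat u',\qquad \partial_\sigma\hat u=D\hat v,\qquad \hat u_0=\Theta_m,\qquad \hat v_0=0 .
$$

Choose $\zeta\in C_c^\infty$ equal to $1$ near the cloud, and define

$$
u_\sigma=\Theta_m+\zeta\,(\hat u_\sigma-\hat u_0),\qquad v_\sigma=\int_0^\sigma u'_{\sigma'}\,d\sigma'.
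$$

These agree with $\hat u$ and $\hat v$ on the cloud. The residual $r=\partial_\sigma u-Dv$ is smooth, compactly supported and zero on the cloud. Since the turning points are simple, $|r|\le CU_-$.

On the cloud, $2p_Fv_t=Z_t(x,p_F)-Z_t(x,-p_F)$. Comparison with (4) gives the last identity of (12).

## 5. The derivation of Eq. (14)

*The Gibbs state has low energy.* By (S1), $H\ge\sum_j[p_j^2/4+V(x_j)]-CN$. The Golden–Thompson inequality bounds the one-body partition function at unit temperature by $CN$. Hence $\operatorname{Tr}e^{-H}\le(C'N)^N/N!\le e^{C''N}$.

The entropy of any state therefore obeys $S\le\langle H\rangle+C''N$. The Gibbs state satisfies $\langle H\rangle-T_NS\le E_0$, so $X=O(T_N)$. By Section 3, $\rho$ and $e$ converge to the profiles of the deformed trap, with total masses bounded uniformly in $\tau$. These profiles tend to $\rho_0$ and $e_0$ as $\lambda\to0$, uniformly in $\tau$.

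*The cubic sum rule.* Unitarity of $S_a$ gives

$$
E(a)+E(-a)-2E(0)=\sum_{\alpha,\beta}(P_\beta-P_\alpha)(E_\alpha-E_\beta)\,|(S_a)_{\alpha\beta}|^2 .
$$

Every term is nonnegative. Dividing by $a^2$ and using Fatou's lemma, we get $\|\mathcal LJ[v]\|^2\le E''(0)/N$.

Now use (S4). Since $2e_0'=-\rho_0V'$, the terms containing $vv'$ cancel in the limit, and

$$
\overline{\lim}\,\|\mathcal LJ[v]\|^2\le\frac\nu\pi\int\big(p_F^3v'^2+p_FV''v^2\big).
$$

On the cloud, $Dv=p_F(p_Fv)'$ and $p_Fp_F'=-V'$. Therefore

$$
\int\kappa(Dv)^2=\frac\nu\pi\int\big[p_F^3v'^2-p_FV'(v^2)'-p_F'V'v^2\big]=\frac\nu\pi\int\big(p_F^3v'^2+p_FV''v^2\big).
$$

The boundary terms vanish because $p_F=0$ at the turning points. This proves the first inequality of (14).

*The compressibility sum rule.* Convergence of densities does not by itself imply convergence of their derivatives with respect to the trap. We obtain the latter by averaging over a weak perturbation, a device familiar from spin glasses [18]. For bounded continuous $u$, Duhamel's formula gives

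$$
\partial_{\tau_k}\rho[u]=-\lambda\,(R[f_k],R[u]).
$$

Averaging over $\tau_k$ turns the derivative into a difference:

$$
\mathbb E\,(R[f_k],R[u])=-\frac1{2\lambda}\,\mathbb E\Big(\rho[u]\big|_{\tau_k=1}-\rho[u]\big|_{\tau_k=-1}\Big).
$$

At fixed $\lambda$, dominated convergence lets us replace $\rho$ by the limiting profile $\rho_0^\tau$ of the deformed trap.

For small $\lambda$ the turning points remain simple. Thus $\int\rho_0^\tau u$ is continuously differentiable in $\tau_k$, and the compressibility $\kappa^\tau$ of the deformed trap tends to $\kappa$ in $L^1$ as $\lambda\to0$, uniformly in $\tau$. Differentiating at fixed total mass, we find

$$
\lim_{\lambda\to0}\lim_{N\to\infty}\mathbb E\,(R[f_k],R[u])=\int\kappa f_ku-\frac{\int\kappa f_k\int\kappa u}{\int\kappa}.
$$

For $u\in\mathcal F$, linearity gives

$$
\overline{\lim}\,\|R[u]\|^2=\int\kappa u^2-\frac{\big(\int\kappa u\big)^2}{\int\kappa}\le\int\kappa u^2 ,
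$$

which is the second inequality of (14).

Both bounds are uniform over the families used in (16). The first tests positive measures of bounded mass against a compact family of functions. The second concerns a quadratic form on a fixed finite-dimensional space.
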